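\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb R}
\newcommand{\bG}{{\boldsymbol G}}
\newcommand{\Lc}{\overline{\mathcal L}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{Int}
\DeclareMathOperator{\dv}{div}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A sharp criterion for robustness of ergodic properties\\ of nonautonomous piecewise expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tanzi, Pereira and van Strien proved that arbitrary compositions of small perturbations of a mixing piecewise expanding map $F$ have statistics close to those of $F$, provided that expansion dominates the complexity of the partition uniformly over the perturbations. We remove the mixing hypothesis and replace the complexity hypothesis by a condition $\rho(F)<1$ on the unperturbed map alone, which we prove to be necessary as well as sufficient, in every dimension. Here $\rho(F)$ is the growth rate of the weight of the orbit segments that begin and end on the boundary of the partition. For perturbations of size $\delta$ and regularity $\alpha$, densities and Birkhoff averages deviate by $O(\delta^\alpha|\log\delta|)$. For perturbations with merely $C^1$ branches and measurable partitions, Birkhoff averages deviate by $O(\delta^{\alpha/2})$, and this order is optimal.
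\end{abstract}

\section{Introduction}

A nonautonomous dynamical system is given by a sequence of maps of one phase space, applied one after the other. Often all that is known about these maps is that each of them is close to a fixed map $F$. Tanzi, Pereira and van Strien \cite{TPS} asked whether such a sequence can alter the statistics of a set of orbits of positive Lebesgue measure. They showed that it cannot for multidimensional piecewise expanding maps, under two hypotheses. The first is that $F$ has a unique absolutely continuous invariant measure, which is mixing. The second is that all the perturbations satisfy, with the same constants, Saussol's inequality \cite{Saus} between the expansion and the complexity of the partition. This inequality asks for strong expansion, and it cannot simply be dropped, as Keller's W-shaped map shows \cite{Kel}.

In this paper we determine what can be put in its place. We attach to $F$ a number $\rho(F)$ which measures how strongly the boundary of the partition returns to itself. If $\rho(F)<1$, then stationary densities, evolving densities and Birkhoff averages are all robust, with explicit rates, however weak the expansion is and whether or not $F$ is mixing. Birkhoff averages remain robust even when the perturbations have no distortion bounds and their partitions are only measurable. If $\rho(F)\geq1$, then arbitrarily small perturbations force a set of orbits of positive measure to spend a definite fraction of the time next to the boundary.

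Section~\ref{sec:statements} contains the results and a comparison with earlier work. Section~\ref{sec:app} treats interval maps, networks, and an example showing that our rate for Birkhoff averages is optimal. The precise hypotheses and the proofs are in Section~\ref{sec:proof}. In the appendix we check that Saussol's inequality implies $\rho(F)<1$.

\section{Statements of the Results}\label{sec:statements}

Let $m$ be Lebesgue measure on $\R^N$, let $B_r(E)$ be the open $r$-neighbourhood of $E$, and write $Jf=|\det Df|$. The phase space $\Omega\subset\R^N$ is the union of the closures $K_1,\dots,K_k$ of disjoint bounded open sets $U_1,\dots,U_k$. On $U_i$ the map $F$ agrees with an expanding diffeomorphism $f_i$ with $\alpha$-H\"older Jacobian, and the \emph{singular set} $\Sigma=\bigcup_i\partial U_i$, which may be fractal, satisfies $m(B_r(\Sigma))=O(r^\alpha)$. These are the hypotheses (H1)--(H3) of Section~\ref{sec:ass}. A \emph{$\delta$-perturbation} of $F$ is obtained by moving the branches by at most $\delta$ in $C^1$ and replacing the $U_i$ by any Borel partition of $\Omega$ into sets $E_i\subset B_\delta(K_i)$. It is \emph{$(\alpha,A)$-regular} if its Jacobians and its singular set obey the two bounds just mentioned with constant $A$.

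A \emph{path} of length $n$ is a sequence $\pi=(x_0,i_0,x_1,\dots,i_{n-1},x_n)$ with $x_j\in K_{i_j}$ and $x_{j+1}=f_{i_j}(x_j)$. It is an orbit segment which, at a point of $\Sigma$, may follow any adjacent branch. For a path $\pi$, and a set $\mc Q$ of paths of length $n$, put
\[
w(\pi)=\prod_{j<n}\frac1{Jf_{i_j}(x_j)},\qquad Z_n(\mc Q)=\sup_{y}\sum_{\pi\in\mc Q,\ x_n=y}w(\pi).
\]
The \emph{return rate} of $F$ is
\[
\rho(F)=\limsup_{n\to\infty}Z_n(x_0\in\Sigma,\ x_n\in\Sigma)^{1/n}.
\]
Like the class of perturbations, it depends on the partition, which is part of the data.

For a sequence of maps $\bG=(G_0,G_1,\dots)$ let $G^n=G_{n-1}\circ\dots\circ G_0$, let $\mc L^n_\bG$ be the transfer operator of $G^n$, and let
\[
S_n\psi=\sum_{j<n}\psi\circ G^j,\qquad e_n(x)=\frac1n\sum_{j<n}\delta_{G^j(x)}.
\]
We write $\mc L$ for the transfer operator of $F$, $\mc D$ for the set of $F$-invariant probability densities, $\dist_1$ for distance in $L^1$, and $(V_\alpha,\|\cdot\|_\alpha)$ for the quasi-H\"older space of Section~\ref{sec:qh}.

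\begin{theo}\label{thmA}
Let $F$ satisfy (H1)--(H3) and $\rho(F)<1$. Then $\mc D$ is nonempty, compact and finite-dimensional. For every $A$ there are $C,\delta_*>0$ and $q<1$ such that, for $\delta\leq\delta_*$, every sequence $\bG$ of $(\alpha,A)$-regular $\delta$-perturbations satisfies
\begin{equation}\label{LY}
\|\mc L^n_\bG\phi\|_\alpha\leq Cq^n\|\phi\|_\alpha+C\|\phi\|_1\qquad(n\geq0,\ \phi\in V_\alpha).
\end{equation}
Moreover, with $\epsilon=C\delta^\alpha|\log\delta|$:
\begin{enumerate}
\item[(1)] an i.i.d.\ composition of such perturbations has a stationary density, and every stationary density $u$ satisfies $\dist_1(u,\mc D)\leq\epsilon$; it is unique if $\mc D$ is a single point;
\item[(2)] for every probability density $\phi\in L^1(\Omega)$ there is $\bar n$, independent of $\bG$, such that
\[
\dist_1\Big(\frac1p\sum_{j=n}^{n+p-1}\mc L^j_\bG\phi,\ \mc D\Big)\leq\epsilon\qquad(n\geq\bar n),
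\]
where the integer $p$ depends only on $F$, and $p=1$ if $1$ is the only eigenvalue of $\mc L$ of modulus one;
\item[(3)] for almost every $x$, every weak accumulation point of $e_n(x)$ has a density $u$ with $\|u\|_\alpha\leq C$ and $\dist_1(u,\mc D)\leq\epsilon$.
\end{enumerate}
\end{theo}

The three parts correspond to those of \cite[Theorem A]{TPS}. When $\mc D=\{\phi_0\}$, Part (3) and H\"older's inequality give one set of full measure on which, for all Riemann integrable $\psi$,
\begin{equation}\label{birk}
\limsup_{n\to\infty}\Big|\frac1nS_n\psi-\int\psi\phi_0\,dm\Big|\leq C\epsilon^{1-1/r}\|\psi\|_r,\qquad1<r\leq\infty .
\end{equation}

Our second result needs no regularity of the perturbations. Let $\|\psi\|_{\rm Lip}$ be the sum of the supremum norm and the Lipschitz constant, and let $d(\mu,\mu')=\sup\{\int\psi\,d(\mu-\mu'):\|\psi\|_{\rm Lip}\leq1\}$.

\begin{theo}\label{thmB}
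Let $F$ satisfy (H1)--(H3) and $\rho(F)<1$. There are $C,\delta_*>0$ such that, for $\delta\leq\delta_*$ and every sequence of $\delta$-perturbations,
\[
\limsup_{n\to\infty}\ \min_{u\in\mc D}d\big(e_n(x),u\,m\big)\leq C\delta^{\alpha/2}\qquad\text{for almost every }x.
\]
For each $\alpha\in(0,1]$ there is such a map $F$ for which the order $\delta^{\alpha/2}$ is attained, on a set of positive measure, for all small $\delta$.
\end{theo}

For the converse we need room to move the branches without leaving $\Omega$. We therefore assume (H4), which says that $f_i(K_i)\subset\inter\Omega$.

\begin{theo}\label{thmC}
Let $F$ satisfy (H1)--(H4) and $\rho(F)\geq1$. Then:
\begin{enumerate}
\item[(1)] there is $\kappa>0$ such that for every $\delta>0$ there are a sequence $\bG$ of $\delta$-perturbations and a smooth probability density $\phi$ with
\[
\limsup_{n\to\infty}\frac1n\sum_{j<n}\int_{B_\delta(\Sigma)}\mc L^j_\bG\phi\,dm>\kappa,\qquad
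m\Big\{x:\limsup_{n\to\infty}e_n(x)\big(B_\delta(\Sigma)\big)>\kappa\Big\}>0;
\]
\item[(2)] if $\rho(F)>1$, these perturbations can be taken $(\beta,A)$-regular, with $\beta\in(0,\alpha]$ and $A$ independent of $\delta$;
\item[(3)] for every $\beta\in(0,\alpha]$ with $\beta<1$ there is $A$ such that, whatever $C$, $q<1$ and $\delta>0$ are, the inequality \eqref{LY} in $V_\beta$ fails for some sequence of $(\beta,A)$-regular $\delta$-perturbations.
\end{enumerate}
\end{theo}

\begin{remark}
A map satisfying (ME1)--(ME5) of \cite{TPS} has $\rho(F)<1$ (Lemma~\ref{lem:saus}). In \cite{TPS} the perturbed domains need only be close in measure to the $U_i$, but they must satisfy (ME5) uniformly. Such collections are covered as well. Our proof of Parts (1)--(3) of Theorem~\ref{thmA} uses only \eqref{LY} and a bound $\|(\mc L_G-\mc L)\phi\|_1\leq\Delta\|\phi\|_\alpha$, and both hold for them with $\Delta\to0$ \cite[Lemma 1 and proof of Proposition 3]{TPS}. So Parts (1)--(3) hold there with $\epsilon=C\Delta|\log\Delta|$, without the mixing hypothesis (ME6).
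\end{remark}

\begin{remark}
The arXiv version of \cite{TPS} states Part (3) with the error $\epsilon\|\psi\|_1$, which is too strong. On $[-1,2]$ let $F(x)=\{Mx\}$ be the fractional part of $Mx$, for a large integer $M$, and let $G=F+\delta$. The Birkhoff averages of $\psi=1_{[1,1+\delta]}$ under $G$ tend to $\delta=\|\psi\|_1$, whereas $\int\psi\phi_0\,dm=0$. So $r=1$ has to be excluded in \eqref{birk}.
\end{remark}

\begin{remark}
One case is not fully decided. If $\rho(F)=1$ and only uniformly regular perturbations are allowed, then \eqref{LY} fails, but we do not know whether the qualitative content of Parts (1)--(3) of Theorem~\ref{thmA} can survive. For interval maps Parts (2) and (3) do fail (Proposition~\ref{prop:1d}).
\end{remark}

Call $F$ \emph{robust} if there is an absolutely continuous probability measure $\mu$ with the following property: for every $\epsilon>0$ there is $\delta>0$ such that every sequence of $\delta$-perturbations has $\limsup_nd(e_n(x),\mu)\leq\epsilon$ almost everywhere. This is the conclusion of \cite[Corollary 1]{TPS}.

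\begin{corollary}\label{cor}
Let $F$ satisfy (H1)--(H4). The conclusion of Theorem~\ref{thmA} holds for all exponents in $(0,\alpha]$ if and only if $\rho(F)<1$. The map $F$ is robust if and only if $\rho(F)<1$ and $\mc D$ is a single point.
\end{corollary}

\subsection{Historical comments}

The passage from a uniform Lasota--Yorke inequality to stability, with modulus $\delta|\log\delta|$, is due to Keller \cite{Kel}; see also \cite{KL}. The logarithm is needed already for tent maps \cite{Bal}. Multidimensional results include \cite{Cow} and the recent work of Alves and Etubi \cite{AE}. Nonautonomous compositions are studied in \cite{CR,GOT,TPS}, and their linear response in \cite{GL}. For piecewise expanding maps, these works either assume a uniform Lasota--Yorke inequality or derive it from sufficient conditions on the expansion and the geometry. The main novelty of Theorem~\ref{thmA} is that \eqref{LY} is obtained from a condition on $F$ which is also necessary.

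In dimension one it is known that instability comes from periodic turning points \cite{Kel,BK}. For a fixed turning point with one-sided slopes $s_\pm$, the threshold $1/|s_-|+1/|s_+|=1$ appears in the work of Li \cite{Li} and of Eslami and G\'ora \cite{EG}. B\'alint and Kom\'alovics \cite{BKo} have recently described the behaviour of nonlinear families at this threshold. The number $\rho(F)$ extends $1/|s_-|+1/|s_+|$ to arbitrary singular sets in any dimension.

For a single multidimensional map, the idea of comparing the pressure of the boundary with the full pressure is that of Buzzi, Paccaut and Schmitt \cite{BPS}; see also \cite{BC}. Condition (c) of Proposition~\ref{prop:equiv} is of this type. Birkhoff averages of $C^1$ expanding circle maps were studied through equilibrium states by Campbell and Quas \cite{CQ}. The use of random errors to make an overlapping iterated function system absolutely continuous, which enters the proof of Theorem~\ref{thmC}, is taken from \cite{PSS,JPS}. We know of no earlier rate as in Theorem~\ref{thmB}, and of no earlier necessary and sufficient condition for robustness in dimension greater than one.

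\subsection{Strategy of the Proof}

The infinite paths form a compact expansive system. We show that $\rho(F)<1$ exactly when every ergodic measure of this system that charges $\Sigma$ has entropy smaller than its mean logarithmic Jacobian. In that case the paths that often come near $\Sigma$ have exponentially small weight, and the other paths can be counted by volume. A renewal inequality then bounds the weight of all paths in the supremum norm. Since paths include every limit of perturbed orbits, this bound passes to the perturbations. It absorbs the boundary term in the usual oscillation estimate, and gives \eqref{LY}.

Birkhoff averages are controlled through exponential moments, which requires no decay of correlations. For Theorem~\ref{thmB} we dominate all sequences of perturbations by one operator, with overlapping domains and additive noise. Its mass grows at the rate $\delta^\alpha$, and balancing this against the quadratic cost of a deviation gives $\delta^{\alpha/2}$.

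For Theorem~\ref{thmC} we start from a measure that charges $\Sigma$ and has large entropy. Time-dependent random translations of the branches make it absolutely continuous, and a random choice of the domains makes true orbits follow it.

\section{Applications}\label{sec:app}

\paragraph{Maps of the interval.} Let $N=1$ and let the $U_i$ be intervals. The set $\Lambda$ of points lying on a path from $\Sigma$ to $\Sigma$ is finite, because $\Sigma$ is finite and paths branch only at $\Sigma$. Define a matrix indexed by $\Lambda$ by
\[
T_{cc'}=\sum_{i:\ c\in K_i,\ f_i(c)=c'}|f_i'(c)|^{-1}.
\]

\begin{proposition}\label{prop:1d}
The number $\rho(F)$ is the spectral radius of $T$. If $\rho(F)\geq1$ and (H4) holds, there is $A$ such that for every $\delta>0$ some $(\alpha,A)$-regular $\delta$-perturbation, with the same partition as $F$, keeps a set of positive measure in $B_\delta(\Lambda)$ forever.
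\end{proposition}

\begin{proof}
We have $Z_n(x_0,x_n\in\Sigma)=\max_{c'\in\Sigma}\sum_{c\in\Sigma}(T^n)_{cc'}$. Every cycle in $\Lambda$ meets $\Sigma$, since otherwise no path from it could reach $\Sigma$. This gives the first claim.

Let $\rho=\rho(F)\geq1$. Take an irreducible class $\Lambda'$ with spectral radius $\rho$ and a positive right eigenvector $(\ell_c)_{c\in\Lambda'}$, and let $\tau$ be small. For $c\in\Lambda'\cap K_i$ with $f_i(c)\in\Lambda'$, choose an interval $I_{c,i}\subset K_i$ with endpoint $c$ and length $\tau\ell_{f_i(c)}/(\rho|f_i'(c)|)$. Then $I_c=\bigcup_iI_{c,i}$ is an interval of length $\tau\ell_c$. So there is an affine map $a_{c,i}$ of slope $f_i'(c)$ which sends $I_{c,i}$ into $I_{f_i(c)}$. Add to $f_i$ the terms $\zeta((x-c)/\sqrt\tau)(a_{c,i}-f_i)(x)$, where $\zeta$ is a bump function equal to $1$ near $0$. On their supports $|a_{c,i}-f_i|=O(\tau^{(1+\alpha)/2})$ and $|a'_{c,i}-f'_i|=O(\tau^{\alpha/2})$. Hence these terms are $O(\tau^{\alpha/2})$ in $C^1$ and bounded in $C^{1+\alpha}$. Under the new map, all but countably many points of $\bigcup_cI_c$ stay in this set.
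\end{proof}

\paragraph{Networks with changing topology.} Let $f:I\to I$ be an interval map satisfying (H1)--(H4) and $\rho(f)<1$. Its slopes may be arbitrarily close to $1$. Consider the network
\[
x_b(t+1)=f(x_b(t))+\eta\sum_{c=1}^Na_{bc}(t)\,h_{bc}\big(t,x_c(t),x_b(t)\big),\qquad b=1,\dots,N,
\]
where the $a_{bc}(t)\in\{0,1\}$ are arbitrary. A path of the uncoupled map $F=f\times\dots\times f$ is an $N$-tuple of paths of $f$. If it starts on the singular set, then so does one of its components. By Propositions~\ref{prop:equiv} and~\ref{prop:sup}, the weight of that component is exponentially small and the weight of each other one is bounded. Thus $\rho(F)<1$ for every $N$, although the number of boundaries meeting at a point grows with $N$. For $|\eta|$ small, depending on $N$, Theorem~\ref{thmA} applies if the couplings $h_{bc}(t,\cdot,\cdot)$ are bounded in $C^{1+\alpha}$, and Theorem~\ref{thmB} applies if they are bounded in $C^1$.

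\paragraph{The rate in Theorem~\ref{thmB} is optimal.} Fix $\alpha\in(0,1]$ and an integer $M$ with $M^\alpha>3$. Let $F(x)=\{Mx\}$ on $[-1,2]$, with domains $(j/M,(j+1)/M)$, except that $(0,1/M)$ is split into two domains with the same branch. If $\alpha=1$, cut it at its midpoint. If $\alpha<1$, cut it at the points $j^{-\alpha/(1-\alpha)}/M$, $j\geq2$, and assign the pieces alternately. Then (H1)--(H4) hold, $\mc D=\{1_{[0,1]}\}$, and $\rho(F)\leq3M^{-\alpha}<1$ by Lemma~\ref{lem:saus}. For small $\delta$ there is an interval $I\subset(0,1/M)$ of length $c\delta^\alpha$ whose points are all within $\delta/2$ of both new domains.

Let $x_0\in[0,1]$ have independent digits in base $M$, with probability $(1-t)/M$ for $0$, $(1+t)/M$ for $1$, and $1/M$ for the others, where $0<t\leq\delta^{\alpha/2}$. Put $x_n=F^n(x_0)$. Let $i_n$ be the index of the domain containing $x_n$, unless $x_n\in I$, when we choose between the two new indices by an independent fair coin. This process is stationary and ergodic. The interval $I$ contains an $M$-adic interval of comparable length, so $\mathbb P(x_0\in I)\geq c\delta^\alpha(1-t)^{C|\log\delta|}\geq c'\delta^\alpha$. The indices determine the digits, and also record the coins that were used. Their entropy rate is therefore at least
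\[
\log M-Ct^2+c'\delta^\alpha\log2 .
\]
This exceeds $\log M$ if $t=c''\delta^{\alpha/2}$ with $c''$ small. On the other hand $\mathbb Ex_0=\frac12+\frac t{M(M-1)}$. Proposition~\ref{prop:real}, with $\psi(x)=x$, gives a sequence of $\delta$-perturbations such that $\limsup\frac1nS_n\psi>\frac12+t/M^2$ on a set of positive measure. This proves the last assertion of Theorem~\ref{thmB}.

\section{Proof}\label{sec:proof}

\subsection{Assumptions on the maps}\label{sec:ass}

Fix $\alpha\in(0,1]$. We assume the following.
\begin{itemize}
\item[(H1)] $U_1,\dots,U_k\subset\R^N$ are disjoint nonempty bounded open sets with closures $K_i$, and $\Omega=\bigcup_iK_i$. Each $f_i$ is a $C^1$ diffeomorphism of an open neighbourhood $V_i$ of $K_i$ onto its image, and $f_i(K_i)\subset\Omega$. We have $F=f_i$ on $E_i^0=K_i\setminus\bigcup_{j<i}K_j\supset U_i$.
\item[(H2)] $\|(Df_i)^{-1}\|<1$ on $K_i$.
\item[(H3)] $\log Jf_i$ is $\alpha$-H\"older on $V_i$, and $m(B_r(\Sigma))=O(r^\alpha)$ as $r\to0$.
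\end{itemize}
Note that (H3) persists when $\alpha$ is decreased. Only for the converse results do we also assume
\begin{itemize}
\item[(H4)] $\Omega_1:=\bigcup_if_i(K_i)\subset\inter\Omega$.
\end{itemize}
This is part of (ME1) as formulated in \cite{TPS}.

Shrinking $V_i$, we take $V_i=B_{4r_0}(K_i)$, with $r_0\in(0,1)$ so small that $f_i$ is a diffeomorphism and $\|(Df_i)^{-1}\|<1$ on a neighbourhood of the closure of $V_i$. A \emph{$\delta$-system} is a family $G=(g_i,E_i)_{i\leq k}$ such that
\begin{itemize}
\item[(D1)] $g_i:V_i\to\R^N$ is $C^1$, with $|g_i-f_i|\leq\delta$ and $\|Dg_i-Df_i\|\leq\delta$;
\item[(D2)] $E_i$ is a Borel subset of $B_\delta(K_i)$.
\end{itemize}
It is a \emph{$\delta$-perturbation} if the $E_i$ partition $\Omega$ and $g_i(E_i)\subset\Omega$. We then identify it with the map equal to $g_i$ on $E_i$. It is \emph{$(\alpha,A)$-regular} if moreover
\begin{itemize}
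\item[(D3)] each $\log Jg_i$ is $\alpha$-H\"older with constant $A$, and $m(B_r(\bigcup_i\partial E_i))\leq Ar^\alpha$ for $r\leq1$.
\end{itemize}
The map $F$ is a regular $\delta$-perturbation of itself for every $\delta>0$. Constants $C,c>0$ and $q<1$ may change from line to line. Unless otherwise stated they depend only on $F$, $\alpha$ and $A$.

\subsection{Preliminaries}

\subsubsection{Inverse branches}

There are $s<1$ and a small $\delta_0>0$ such that any $g_i$ satisfying (D1) with $\delta\leq\delta_0$ has $\|(Dg_i)^{-1}\|\leq s$ and is injective on $B_{3r_0}(K_i)$. Indeed, on that set $f_i$ is bi-Lipschitz and $g_i-f_i$ is $C\delta$-Lipschitz. We always take $\delta\leq\delta_0$, and write $g_i^{-1}$ for the inverse of this restriction. Lifting straight segments shows that
\begin{equation}\label{inv}
\text{for $x\in B_{2r_0}(K_i)$, the map $g_i^{-1}$ is defined and $s$-Lipschitz on $B_{r_0}(g_i(x))$.}
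\end{equation}
For a path $\pi$ of length $n$ and $r\leq r_0$, put $D_r(\pi)=f_{i_0}^{-1}\cdots f_{i_{n-1}}^{-1}B_r(x_n)$. The image of this set at time $j$ lies in $B_{rs^{n-j}}(x_j)$. Hence (H3) gives bounded distortion, and
\begin{equation}\label{vol}
w(\pi)\leq Cr^{-N}m(D_r(\pi)).
\end{equation}
A path is determined by its endpoint $x_n$ and its word $(i_0,\dots,i_{n-1})$. Put $L=1/(1-s)$.

\begin{lemma}\label{lem:shadow}
Let $n\leq\infty$. For $j<n$ let $g_j$ and $\tilde g_j$ be $\delta_0$-close to $f_{i_j}$ in the sense of (D1), with $|g_j-\tilde g_j|\leq\tau_j$, where $\tau_j$ is nonincreasing and $(L+1)\tau_0<r_0$. Let $x_j\in B_{r_0}(K_{i_j})$ and $x_{j+1}=g_j(x_j)$. Then there are points with $z_j=\tilde g_j^{-1}(z_{j+1})$ and $|z_j-x_j|\leq L\tau_j$. If $n<\infty$ we can take $z_n=x_n$, and if $n=\infty$ we can take $z_j=\lim_l\tilde g_j^{-1}\cdots\tilde g_{l-1}^{-1}(x_l)$.
\end{lemma}

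\begin{proof}
If $|z_{j+1}-x_{j+1}|\leq L\tau_j$, then \eqref{inv} gives $|z_j-x_j|\leq s(L+1)\tau_j\leq L\tau_j$. The limit exists because the inverse branches contract.
\end{proof}

\subsubsection{Quasi-H\"older spaces and transfer operators}\label{sec:qh}

All functions on which operators act are bounded, Borel, and zero outside the closure of $B_1(\Omega)$. Put $\phi^{[r]}(x)=\sup_{B_r(x)}|\phi|$, $\osc(\phi,B)=\sup_B\phi-\inf_B\phi$, and
\[
|\phi|_\alpha=\sup_{0<r\leq r_0}r^{-\alpha}\int_{\R^N}\osc(\phi,B_r(x))\,dm(x),\qquad\|\phi\|_\alpha=|\phi|_\alpha+\|\phi\|_1 .
\]
Since $|\phi(x)|\leq\phi^{[r]}(z)\leq|\phi(z)|+\osc(\phi,B_r(z))$ for $z\in B_r(x)$, we have
\begin{equation}\label{basic}
\|\phi\|_\infty\leq C\|\phi\|_\alpha,\qquad\int\phi^{[r]}dm\leq\|\phi\|_1+Cr^\alpha\|\phi\|_\alpha\quad(r\leq2).
\end{equation}
Also $\|\psi\phi\|_\alpha\leq C\|\psi\|_{\rm Lip}\|\phi\|_\alpha$. The Banach space $V_\alpha\subset L^1$ is defined in the same way with essential suprema and infima. Its closed balls are compact in $L^1$ \cite[Section 3]{Saus}. Each element has a representative, the upper limit of its averages over small balls, whose true and essential bounds agree on all open balls. So the norm inequalities that we prove with true suprema also hold in $V_\alpha$.

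The transfer operator of a $\delta$-system is
\[
\mc L_G\phi(y)=\sum_{i:\ y\in g_i(E_i)}\frac{\phi}{Jg_i}\big(g_i^{-1}y\big).
\]
Thus $\mc L$ is the operator of $(f_i,E_i^0)$. We write $\Lc$ for the operator of $(f_i,K_i)$, so that $\Lc^n\phi(y)$ is the sum of $w(\pi)\phi(x_0)$ over the paths of length $n$ ending at $y$. Finally, we fix a smooth even probability density $\chi$ supported in the unit ball, and put $\chi_r(x)=r^{-N}\chi(x/r)$.

\subsubsection{Entropy on the space of paths}

Let $X$ be the compact space of infinite paths $\omega=(x_0,i_0,x_1,\dots)$, and $\sigma$ the shift. Every finite path extends to an element of $X$. By \eqref{inv}, two infinite paths with the same word which stay $r_0$-close coincide, so $\sigma$ is positively expansive. For a $\sigma$-invariant probability measure $\nu$, let $\bar\nu$ be the law of $x_0$, let $h(\nu)$ be the entropy, and put
\[
P(\nu)=h(\nu)-\int\log Jf_{i_0}(x_0)\,d\nu .
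\]
We use three standard facts about positively expansive maps. For the first two see \cite[Chapter 9]{VO}; the third is the proof of the variational principle \cite[Theorem 9.10]{Wal}.
\begin{itemize}
\item[(E1)] $P$ is upper semicontinuous, and $P(\nu)$ is the average of $P$ over the ergodic components of $\nu$.
\item[(E2)] (Rokhlin's formula.) $h(\nu)=-\int\log\gamma\,d\nu$, where $\gamma(\omega)$ is the conditional probability of $\omega$ given $\sigma\omega$. As $\omega$ is determined by $i_0$ and $\sigma\omega$, it follows that $h(\nu)\leq H_\nu(i_0\mid i_1,i_2,\dots)$, the entropy rate of the process $(i_n)$.
\item[(E3)] For $n$ in a subsequence, let $Y_n\subset X$ be nonempty sets whose elements have distinct initial words of length $n$, and let $w_n(\omega)$ be the weight of the first $n$ steps. Let $\nu_n$ be the probability measure on $Y_n$ proportional to $w_n$. Then every accumulation point $\nu$ of $\frac1n\sum_{j<n}\sigma^j_*\nu_n$ is invariant, and $P(\nu)\geq\liminf\frac1n\log\sum_{Y_n}w_n$.
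\end{itemize}

\subsection{The return rate}

\begin{lemma}\label{lem:lower}
Let $\nu$ be ergodic, and let $\mc Q_n$ be Borel sets of paths of length $n$, regarded also as subsets of $X$. If $\limsup\nu(\mc Q_n)>0$, then $\limsup\frac1n\log Z_n(\mc Q_n)\geq P(\nu)$.
\end{lemma}

\begin{proof}
The conditional probability of $\omega$ given $\sigma^n\omega$ is $\gamma_n=\prod_{j<n}\gamma\circ\sigma^j$. Conditioning on $\sigma^n\omega$ gives $\int_{\mc Q_n}w_n/\gamma_n\,d\nu\leq Z_n(\mc Q_n)$. By (E2) and the ergodic theorem, $\frac1n\log(w_n/\gamma_n)\to P(\nu)$ almost everywhere.
\end{proof}

For $r\leq r_0$ and $\kappa\in(0,\frac12)$, let $\mc T_n(r,\kappa)$ be the set of paths of length $n$ with $\dist(x_j,\Sigma)\leq r$ for at most $\kappa n$ times $j<n$. Put $H(\kappa)=\kappa\log(k/\kappa)-(1-\kappa)\log(1-\kappa)$, which tends to $0$ with $\kappa$.

\begin{lemma}\label{lem:count}
For every set $E$, \ $Z_n\big(\mc T_n(r,\kappa)\cap\{x_0\in E\}\big)\leq Cr^{-N}e^{nH(\kappa)}m(B_{s^n}(E))$.
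\end{lemma}

\begin{proof}
Consider the paths $\pi$ in question that end at a given point. The sets $D_r(\pi)$ lie in $B_{s^n}(E)$. Let $z_0\in D_r(\pi)$ and $z_{j+1}=f_{i_j}(z_j)$. Then $|z_j-x_j|<r$, so $z_j\in U_{i_j}$ whenever $\dist(x_j,\Sigma)>r$. Hence $\pi$ is determined by $z_0$, the set of the remaining times, and the indices used at those times. A point therefore belongs to at most $\sum_{l\leq\kappa n}\binom nlk^l\leq e^{nH(\kappa)}$ of the sets $D_r(\pi)$. Now sum \eqref{vol}.
\end{proof}

\begin{proposition}\label{prop:equiv}
The following are equivalent:
\begin{itemize}
\item[(a)] $\rho(F)<1$;
\item[(b)] every ergodic $\nu$ with $\bar\nu(\Sigma)>0$ has $P(\nu)<0$;
\item[(c)] $a_n:=Z_n(x_0\in B_{s^n}(\Sigma))$ tends to zero exponentially fast.
\end{itemize}
If $\rho(F)>1$, there is an ergodic $\nu$ with $\bar\nu(\Sigma)>0$ and $P(\nu)>0$.
\end{proposition}

\begin{proof}
We first show that
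\begin{equation}\label{ruelle}
P(\nu)\leq0\quad\text{if $\nu$ is ergodic and }\bar\nu(\Sigma)=0 .
\end{equation}
Given $\kappa$, choose $r$ with $\bar\nu(B_{2r}(\Sigma))<\kappa$. Then $\nu(\mc T_n(r,\kappa))\to1$, and Lemmas~\ref{lem:lower} and~\ref{lem:count} give $P(\nu)\leq H(\kappa)$. Let $\kappa\to0$.

(a)$\Rightarrow$(b). By the ergodic theorem, $\limsup\nu(x_0\in\Sigma,\,x_n\in\Sigma)\geq\bar\nu(\Sigma)^2>0$. Lemma~\ref{lem:lower} gives $P(\nu)\leq\log\rho(F)$.

(b)$\Rightarrow$(c). Fix $\kappa$ with $e^{H(\kappa)}s^\alpha<1$. By Lemma~\ref{lem:count} and (H3), the contribution of $\mc T_n(r,\kappa)$ to $a_n$ is at most $Cr^{-N}(e^{H(\kappa)}s^\alpha)^n$. It is enough to find $r$ for which $Z_n(\mc T_n(r,\kappa)^c)$ decays exponentially. Suppose there is none. For each $r$, apply (E3) to extensions of the paths in $\mc T_n(r,\kappa)^c$ with a common endpoint that realises at least half of $Z_n$. This gives an invariant measure $\nu_r$ with $P(\nu_r)\geq0$ and mass at least $\kappa$ on the closed set $\{\dist(x_0,\Sigma)\leq r\}$. By (E1), an accumulation point $\nu$ as $r\to0$ has $P(\nu)\geq0$ and $\bar\nu(\Sigma)\geq\kappa$. But by \eqref{ruelle} and (b), its ergodic components have $P\leq0$, and a positive proportion of them have $P<0$. This contradicts (E1).

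The implication (c)$\Rightarrow$(a) is clear. If $\rho(F)>1$, then (E3) and (E1) give an ergodic $\nu$ with $P(\nu)>0$, and $\bar\nu(\Sigma)>0$ by \eqref{ruelle}.
\end{proof}

\begin{proposition}\label{prop:sup}
Suppose $\rho(F)<1$, and put $r_n=r_0s^{n/2}$. For all bounded $\phi\geq0$ and all $n$,
\[
\|\Lc^n\phi\|_\infty\leq C\int\phi^{[r_n]}dm+Cq^n\|\phi\|_\infty .
\]
\end{proposition}

\begin{proof}
We may assume that $\phi$ vanishes outside $\Omega$. By (c), there are $\theta<1$ and $l$ with $\sum_{j>l}a_j\theta^{-j}\leq\frac12$. Put $M_n=\|\Lc^n\phi\|_\infty$. For $n\leq l$ we have $M_n\leq b_n:=k^l\|\phi\|_\infty$.

Let $n>l$ and consider the paths ending at $y$. For $l<j\leq n$, those with $x_{n-j}\in B_{s^j}(\Sigma)$ contribute
\[
\Lc^j\big(1_{B_{s^j}(\Sigma)}\Lc^{n-j}\phi\big)(y)\leq a_jM_{n-j}.
\]
Divide the remaining paths into at most $k^l$ groups according to their last $l$ steps. For a path in a given group, let $\pi'$ consist of its first $n-l$ steps, and put $D=D_{r_0s^l}(\pi')$. For $l<j\leq n$, the image of $D$ at time $n-j$ lies in the ball $B_{r_0s^j}(x_{n-j})$. This ball misses $\Sigma$, so it is contained in $U_{i_{n-j}}$. Thus the word of $\pi'$ is the itinerary under $F$ of every point of $D$, and the sets $D$ of one group are disjoint. Also $\phi(x_0)\leq\phi^{[r_0s^n]}$ on $D$, and $w(\pi)\leq w(\pi')$. By \eqref{vol}, the remaining paths contribute at most $b_n:=C\int\phi^{[r_0s^n]}dm$. Therefore
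\[
M_n\leq b_n+\sum_{l<j\leq n}a_jM_{n-j},
\]
and induction gives $M_n\leq2\max_{j\leq n}\theta^{n-j}b_j$. The terms with $j\leq\max\{l,n/2\}$ are at most $C\theta^{n/2}\|\phi\|_\infty$, and the others are at most $C\int\phi^{[r_n]}dm$.
\end{proof}

\subsection{Perturbations}

From here to the end of Section~\ref{sec:B} we assume $\rho(F)<1$.

\begin{lemma}\label{lem:sup}
There are $C$ and $q<1$ with the following property. For every $n\geq0$ there is $\delta(n)>0$ such that all $\delta(n)$-systems $G_0,\dots,G_{n-1}$ satisfy
\[
\|\mc L_{G_{n-1}}\cdots\mc L_{G_0}\phi\|_\infty\leq Cq^n\|\phi\|_\alpha+C\|\phi\|_1 .
\]
\end{lemma}

\begin{proof}
Fix $n$. We claim that for small $\delta$ the left side is at most $2\|\Lc^n\phi^{[r_n]}\|_\infty$, for every $\phi$. Otherwise this fails at points $y_l$, for functions $\phi_l$ and $\delta_l$-systems with $\delta_l\to0$. The value at $y_l$ is a sum over the words along which $y_l$ has a backward orbit. Along a subsequence, this set of words is constant, $y_l\to y$, and each backward orbit converges. By (D1) and (D2) the limits are paths of $F$ ending at $y$, and the weights converge to their weights. These paths are distinct, since their words are. For large $l$, each weight is at most twice its limit and each starting point is at distance less than $r_n$ from its limit. So the sum is at most $2\Lc^n\phi_l^{[r_n]}(y)$ in absolute value, a contradiction.

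Since $(\phi^{[r]})^{[r]}\leq\phi^{[2r]}$, the lemma follows from Proposition~\ref{prop:sup} and \eqref{basic}.
\end{proof}

\begin{lemma}\label{lem:one}
Every $(\alpha,A)$-regular $\delta$-perturbation satisfies
\begin{align}
|\mc L_G\phi|_\alpha&\leq s^\alpha|\phi|_\alpha+C\|\phi\|_\infty,\label{one}\\
\|(\mc L_G-\mc L)\phi\|_1&\leq C\delta^\alpha\|\phi\|_\alpha.\label{weak}
\end{align}
\end{lemma}

\begin{proof}
Let $r\leq r_0$. The $i$-th term of $\mc L_G\phi$ vanishes on $B_r(y)$ unless this ball meets $g_i(E_i)$. If it does, $x=g_i^{-1}y$ is defined and $g_i^{-1}B_r(y)\subset B_{sr}(x)$, by \eqref{inv}. If $B_{sr}(x)\subset E_i$, the oscillation of the term on $B_r(y)$ is at most
\[
\big(\osc(\phi,B_{sr}(x))+Cr^\alpha\|\phi\|_\infty\big)/Jg_i(x).
\]
Otherwise $x\in B_r(\partial E_i)$, and the oscillation is at most $C\|\phi\|_\infty/Jg_i(x)$. Integrate in $y$, change variables to $x$, and sum over $i$. As the $E_i$ are disjoint, (D3) gives \eqref{one}.

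By (D2), $E_i\triangle U_i\subset B_\delta(\Sigma)$. So replacing $E_i$ by $U_i$ changes $\mc L_G\phi$ by at most $C\delta^\alpha\|\phi\|_\infty$ in $L^1$. The function $u=1_{U_i}\phi$ has $\|u\|_\alpha\leq C\|\phi\|_\alpha$ by (H3). Its images under the branches $g_i$ and $f_i$ vanish outside $B_{2\delta}(f_iK_i)$. On that set $|g_i^{-1}-f_i^{-1}|<\delta$, and the ratio of $Jg_i\circ g_i^{-1}$ to $Jf_i\circ f_i^{-1}$ is $1+O(\delta^\alpha)$. Hence the two images differ in $L^1$ by at most $\int\osc(u,B_\delta(x))\,dm+C\delta^\alpha\|u\|_\infty$. This gives \eqref{weak}.
\end{proof}

\begin{proposition}\label{prop:LY}
Let $\mc P_0,\mc P_1,\dots$ be averages of transfer operators of $\delta$-systems, each satisfying \eqref{one} with a fixed constant. There are $n_0$, $C_0$ and $\delta_*$, depending only on $F$, $\alpha$ and that constant, such that for $\delta\leq\delta_*$ and all $j$
\begin{equation}\label{P1}
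\|\mc P_j\phi\|_\alpha\leq C_0\|\phi\|_\alpha,\qquad\|\mc P_{j+n_0-1}\cdots\mc P_j\phi\|_\alpha\leq\tfrac14\|\phi\|_\alpha+C_0\|\phi\|_1 .
\end{equation}
\end{proposition}

\begin{proof}
The first bound follows from \eqref{one} and \eqref{basic}. Put $\phi_n=\mc P_{j+n-1}\cdots\mc P_j\phi$ and $\delta_*=\min_{n\leq n_0}\delta(n)$. Averaging Lemma~\ref{lem:sup} gives $\|\phi_n\|_\infty\leq Cq^n\|\phi\|_\alpha+C\|\phi\|_1$ for $n\leq n_0$, and we may take $q>s^\alpha$. By \eqref{one},
\[
\|\phi_{n_0}\|_\alpha\leq s^{\alpha n_0}|\phi|_\alpha+C\sum_{n\leq n_0}s^{\alpha(n_0-n)}\|\phi_n\|_\infty\leq Cq^{n_0}\|\phi\|_\alpha+C\|\phi\|_1 .
\]
Here $C$ does not depend on $n_0$. Choose $n_0$ with $Cq^{n_0}\leq\frac14$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

Transfer operators of maps do not increase the $L^1$ norm, so iterating \eqref{P1} proves \eqref{LY}. In particular \eqref{LY} holds for $\mc L$. By the theorem of Ionescu-Tulcea and Marinescu \cite{ITM}, in the form given in \cite{HK}, $\mc L$ has on $V_\alpha$ finitely many eigenvalues of modulus one. They are semisimple roots of unity of finite multiplicity, and the rest of the spectrum lies in a smaller disc. Let $p$ be the least common multiple of their orders and $\Pi$ the spectral projection for the eigenvalue $1$. Then
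\begin{equation}\label{Al}
\mc A_l:=\frac1p\sum_{j=l}^{l+p-1}\mc L^j\qquad\text{satisfies}\qquad\|\mc A_l-\Pi\|_\alpha\leq Cq^l .
\end{equation}
So $\Pi$ is positive and $\int\Pi\phi\,dm=\int_\Omega\phi\,dm$. Since $V_\alpha$ is dense in $L^1(\Omega)$, the set $\mc D$ consists of the probability densities in the range of $\Pi$. It is nonempty, convex, compact and finite-dimensional.

\begin{lemma}\label{lem:res}
Let $u\in V_\alpha$ be a probability density with $u-\mc Lu=v+v'$, where $v\in V_\alpha$. For every $\Delta\in(0,\frac12)$,
\[
\dist_1(u,\mc D)\leq C\big(\Delta\|u\|_\alpha+\|v\|_\alpha+|\log\Delta|\,\|v'\|_1\big).
\]
\end{lemma}

\begin{proof}
Put $\mc R_l=\frac1p\sum_{j=l}^{l+p-1}\sum_{i<j}(\mc L^i-\Pi)$, so that $u-\mc A_lu=\mc R_l(v+v')$. The norm of $\mc R_l$ on $L^1$ is at most $2(l+p)$. Its norm on $V_\alpha$ is bounded in $l$, as one sees from \eqref{Al} by grouping the inner sum into blocks of length $p$. Take the least $l$ with $q^l\leq\Delta$. This bounds $\|u-\Pi u\|_1$ as required. Since $\Pi u$ is nonnegative and invariant, $\dist_1(u,\mc D)\leq2\|u-\Pi u\|_1$.
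\end{proof}

In the proofs of Parts (1)--(3), $\Delta=C\delta^\alpha$ is the constant in \eqref{weak}.

\begin{proof}[Proof of Part (1) of Theorem~\ref{thmA}]
Let $\hat{\mc L}$ be the averaged transfer operator. Its powers are averages of operators $\mc L^n_\bG$, so it satisfies \eqref{LY} and \eqref{weak}. By compactness, the Ces\`aro averages of the iterates of a density in $V_\alpha$ accumulate on a stationary density. Let $u$ be any stationary density. If $\phi\in V_\alpha$ is a density close to $u$ in $L^1$, then all the $\hat{\mc L}^n\phi$ are equally close to $u$. So \eqref{LY} gives $\|u\|_\alpha\leq C$. Now apply Lemma~\ref{lem:res} with $v=0$ and $v'=(\hat{\mc L}-\mc L)u$.

If there are two stationary densities, the normalised positive and negative parts of their difference are stationary densities at distance $2$. For small $\delta$ this is impossible when $\mc D$ is a single point.
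\end{proof}

\begin{proof}[Proof of Part (2) of Theorem~\ref{thmA}]
At the cost of an error $\Delta$ we may assume $\phi\in V_\alpha$. By \eqref{LY}, the densities $\phi_n=\mc L^n_\bG\phi$ satisfy $\|\phi_n\|_\alpha\leq C$ after a time independent of $\bG$. Take the least $l$ with $q^l\leq\Delta$. For large $n$, telescoping \eqref{weak} gives $\|\phi_{n-l+j}-\mc L^j\phi_{n-l}\|_1\leq Cj\Delta$. Average over $l\leq j<l+p$ and use \eqref{Al}. The average in the statement is then within $C\Delta|\log\Delta|$ of $\Pi\phi_{n-l}\in\mc D$.
\end{proof}

The next estimate serves both for Part (3) and for Theorem~\ref{thmB}.

\begin{proposition}\label{prop:mom}
Let $\Omega_*$ be compact, with $\Omega\subset\Omega_*\subset B_1(\Omega)$. Let $\mc P_j$ be positive operators on the subspace of functions in $V_\alpha$ supported in $\Omega_*$. Suppose that they satisfy \eqref{P1} and, for some $0\leq\Delta'\leq\Delta$,
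\begin{equation}\label{P2}
\|(\mc P_j-\mc L)u\|_1\leq\Delta\|u\|_\alpha,\qquad\Big|\int\mc P_ju\,dm-\int u\,dm\Big|\leq\Delta'\|u\|_\alpha .
\end{equation}
Let $u_0$ be a probability density on $\Omega_*$ with $\|u_0\|_\alpha\leq C_0$, let $\|\psi\|_{\rm Lip}\leq1$, and put $\mc P_{j,t}u=\mc P_j(e^{t\psi}u)$. If $t>0$ and $\Delta>0$ are small, then
\[
\limsup_{n\to\infty}\frac1n\log\int\mc P_{n-1,t}\cdots\mc P_{0,t}u_0\,dm\leq t\max_{u\in\mc C_t}\int\psi u\,dm+C(t^2+\Delta'),
\]
where $\mc C_t$ is the set of probability densities on $\Omega_*$ with $\|u\|_\alpha\leq C$ and $\dist_1(u,\mc D)\leq C(t+\Delta|\log\Delta|)$. The constants and the required smallness depend only on $F$, $\alpha$, $n_0$ and $C_0$.
\end{proposition}

\begin{proof}
Define $c_j=\int\mc P_{j,t}u_j\,dm$ and $u_{j+1}=\mc P_{j,t}u_j/c_j$. A product of at most $n_0$ consecutive operators $\mc P_{j,t}$ differs from the corresponding product of the $\mc P_j$ by $O(t)$ in operator norm. Suppose $\|u_j\|_\alpha\leq4C_0$. By \eqref{P2}, the next $n_0$ unnormalised images of $u_j$ have integrals $1+O(t+\Delta)\geq\frac34$. By \eqref{P1}, the last one has norm at most $2C_0+O(t)\leq3C_0$. Hence $\|u_{j+n_0}\|_\alpha\leq4C_0$, and so $\|u_j\|_\alpha\leq C$ for all $j$.

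It follows that $c_j=1+t\int\psi u_j\,dm+O(t^2+\Delta')$. With $\bar u_n=\frac1n\sum_{j<n}u_j$, the quantity to be estimated is
\[
\frac1n\sum_{j<n}\log c_j\leq t\int\psi\bar u_n\,dm+C(t^2+\Delta').
\]
It remains to show that $\bar u_n\in\mc C_t$ for large $n$. We have
\[
\bar u_n-\mc L\bar u_n=\frac{u_0-u_n}n+\frac1n\sum_{j<n}\mc P_j\big((c_j^{-1}e^{t\psi}-1)u_j\big)+\frac1n\sum_{j<n}(\mc P_j-\mc L)u_j .
\]
For $n\geq1/t$ the first two terms are $O(t+\Delta)$ in $V_\alpha$, and the third is $O(\Delta)$ in $L^1$. Apply Lemma~\ref{lem:res}.
\end{proof}

\begin{proof}[Proof of Part (3) of Theorem~\ref{thmA}]
Use Proposition~\ref{prop:mom} with $\Omega_*=\Omega$, $\mc P_j=\mc L_{G_j}$, $\Delta'=0$ and $u_0=1_\Omega/m(\Omega)$. The integral there equals $\int e^{tS_n\psi}u_0\,dm$. By Markov's inequality and the Borel--Cantelli lemma,
\[
\limsup_{n\to\infty}\frac1nS_n\psi\leq\max_{u\in\mc C_t}\int\psi u\,dm+Ct\qquad\text{almost everywhere.}
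\]
As $t\to0$ the compact convex sets $\mc C_t$ decrease to $\mc C_0$, so the bound holds with $t=0$. By homogeneity it holds, on one set of full measure, for a countable family of Lipschitz functions dense in $C^0(\Omega)$. For $x$ in this set, an accumulation point $\mu$ of $e_n(x)$ satisfies $\int\psi\,d\mu\leq\max_{\mc C_0}\int\psi u\,dm$ for all continuous $\psi$. By the Hahn--Banach theorem, $\mu=u\,m$ with $u\in\mc C_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}\label{sec:B}

Put $R=2L+1$, let $\mc L^+$ be the operator of the system $(f_i,B_{R\delta}(K_i))$, and define
\[
\mc Mu=\chi_\delta*\mc L^+u .
\]
This is the average of the operators of the $R\delta$-systems $(f_i+\xi,B_{R\delta}(K_i))$, where $\xi$ has density $\chi_\delta$. There is a constant $R'\geq R$ such that $\mc Mu$ is always supported in $B_{R'\delta}(\Omega)$. Let $\Omega_*$ be the closure of $B_{2R'\delta}(\Omega)$, and let $u_0$ be the probability density proportional to $\max\{0,1-\dist(x,\Omega)/(2R'\delta)\}$.

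\paragraph{Step 1} We check that Proposition~\ref{prop:mom} applies to $\mc P_j=\mc M$ with $\Delta=\Delta'=C\delta^\alpha$. The set $\Sigma'=\Sigma\cup\bigcup_if_i(\partial U_i)$ satisfies $m(B_r(\Sigma'))=O(r^\alpha)$, by (H3) and \eqref{inv}. Suppose that $v$ is bounded by $1$, is $1/\delta$-Lipschitz, and is locally constant outside $B_{C\delta}(\Sigma')$. Then
\begin{equation}\label{layer}
\int\osc(v,B_r(x))\,dm\leq C\min\{1,r/\delta\}(r+\delta)^\alpha\leq Cr^\alpha .
\end{equation}
Since $\partial\Omega\subset\Sigma$, this gives $\|u_0\|_\alpha\leq C$. The function $(\mc L^+-\mc L)u$ is bounded by $k\|u\|_\infty$ and supported in $B_{C\delta}(\Sigma')$. So its $L^1$ norm is at most $C\delta^\alpha\|u\|_\infty$, and \eqref{layer} gives $|\chi_\delta*(\mc L^+-\mc L)u|_\alpha\leq C\|u\|_\infty$. Also
\[
|\chi_\delta*\mc Lu|_\alpha\leq|\mc Lu|_\alpha,\qquad\|\chi_\delta*\mc Lu-\mc Lu\|_1\leq\delta^\alpha|\mc Lu|_\alpha .
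\]
Hence $\mc M$ inherits \eqref{one} from $\mc L$, and Proposition~\ref{prop:LY} gives \eqref{P1}. The first bound in \eqref{P2} follows from the $L^1$ estimates above. The second follows from the first, because $\int\mc Lu\,dm=\int_\Omega u\,dm$ and $m(\Omega_*\setminus\Omega)\leq C\delta^\alpha$.

\paragraph{Step 2} Let $\bG$ be any sequence of $\delta$-perturbations, let $\|\psi\|_{\rm Lip}\leq1$ and $0<t\leq1$, and put $\mc M_tu=\mc M(e^{t\psi}u)$. We claim that for every $y$
\begin{equation}\label{dom}
\mc L^n_\bG\big(e^{tS_n\psi}\big)(y)\leq Ce^{Cn\delta^\alpha}\mc M_t^nu_0(y).
\end{equation}
Fix vectors $\xi_0,\dots,\xi_{n-1}$ of length at most $\delta$. The left side is a sum over the orbits $x_0,\dots,x_n=y$ of $\bG$, and these have distinct words. By Lemma~\ref{lem:shadow}, each is followed within $2L\delta$ by a sequence with $z_{j+1}=f_{i_j}(z_j)+\xi_j$ and $z_n=y$. Then $z_j\in B_{R\delta}(K_{i_j})$ and $u_0(z_0)\geq c$. By (D1) and (H3), the Jacobian of $G_j$ at $x_j$ and $Jf_{i_j}(z_j)$ differ by a factor at most $e^{C\delta^\alpha}$. The same is true of $e^{t\psi(x_j)}$ and $e^{t\psi(z_j)}$. Sum over the words and average over the $\xi_j$ to obtain \eqref{dom}.

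\paragraph{Step 3} Integrate \eqref{dom}, and apply Proposition~\ref{prop:mom}, Markov's inequality and the Borel--Cantelli lemma. Almost everywhere,
\[
\limsup_{n\to\infty}\frac1nS_n\psi\leq\max_{u\in\mc D}\int\psi u\,dm+C\Big(t+\delta^\alpha|\log\delta|+\frac{\delta^\alpha}t\Big).
\]
Take $t=\delta^{\alpha/2}$. The functions with $\|\psi\|_{\rm Lip}\leq1$ restrict to a compact convex subset of $C^0(\Omega)$, so one set of full measure serves for all of them. For $x$ in this set, each accumulation point $\mu$ of $e_n(x)$ satisfies
\[
\max_\psi\min_{u\in\mc D}\int\psi\,d(\mu-u\,m)\leq C\delta^{\alpha/2}.
\]
By the minimax theorem the left side equals $\min_{u\in\mc D}d(\mu,u\,m)$. This proves the upper bound. Its optimality is shown in Section~\ref{sec:app}, using Proposition~\ref{prop:real} below.\qed

\subsection{Proof of Theorem~\ref{thmC}}

We now assume (H1)--(H4). For small $\delta$, every $\delta$-system whose domains partition $\Omega$ is then a $\delta$-perturbation.

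\begin{proposition}\label{prop:real}
Let $\eta\geq0$ be small, depending only on $F$. Let $\tilde f_i$ satisfy (D1) with $\eta$ in place of $\delta$, and let $\log J\tilde f_i$ be $\alpha$-H\"older. Let $(x_n,i_n)_{n\geq0}$ be a stationary ergodic process with
\[
x_{n+1}=\tilde f_{i_n}(x_n),\qquad\dist(x_n,K_{i_n})\leq\eta .
\]
Suppose that the entropy rate $h$ of $(i_n)$ exceeds $\lambda=\mathbb E\log J\tilde f_{i_0}(x_0)$. Then for every $\delta>\eta$, every continuous $\psi$ and every $\kappa<\mathbb E\psi(x_0)$, there are a sequence of $\delta$-perturbations and a smooth probability density $\phi$ on $\Omega$ with
\[
\limsup_{n\to\infty}\frac1n\int S_n\psi\cdot\phi\,dm>\kappa .
\]
In particular $\limsup\frac1nS_n\psi>\kappa$ on a set of positive measure. If $\eta=0$, the perturbations are $(\beta,A)$-regular, with $\beta\in(0,\alpha]$ and $A$ independent of $\delta$, $\psi$ and $\kappa$.
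\end{proposition}

\begin{proof}
We use a small parameter $\tau>0$. Constants may depend on the process and on the $\tilde f_i$, but not on $\tau$. We write $\mathbf E$ for expectation over the auxiliary random choices made below.

\paragraph{Step 1: the branches} Put $a=(h-\lambda)/(N+4)$. By the theorems of Shannon--McMillan--Breiman and Birkhoff, there is an event $Y$ of positive probability such that, for all $j$ and all words $W$ of length $j$,
\begin{equation}\label{smb}
\mathbb P_Y\big((i_0,\dots,i_{j-1})=W\big)\leq Ce^{-j(h-a)},\qquad\prod_{l\leq j}J\tilde f_{i_l}(x_l)\leq Ce^{j(\lambda+a)}\ \text{ on }Y.
\end{equation}
Here $\mathbb P_Y$ is the probability conditioned on $Y$. Put $\tau_n=\tau e^{-an}$. Choose independent vectors $t_{n,i}$ with densities $\chi_{\tau_n}$, and let $g_{n,i}=\tilde f_i+t_{n,i}$. For each realisation of the process, Lemma~\ref{lem:shadow} gives points with
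\[
z_{n+1}=g_{n,i_n}(z_n),\qquad|z_n-x_n|\leq L\tau_n .
\]
The point $z_n$ depends on the translations only through the $t_{l,i_l}$ with $l\geq n$. For fixed translations, let $\mu_{n,i}$ be the image under $z_n$ of the restriction of $\mathbb P_Y$ to $\{i_n=i\}$. Then
\begin{equation}\label{push}
\sum_i(g_{n,i})_*\mu_{n,i}=\sum_i\mu_{n+1,i}.
\end{equation}

\paragraph{Step 2: absolute continuity} Let $Q_l\mu$ be the function equal to $\mu(D)/m(D)$ on each dyadic cube $D$ of side $2^{-l}$. We claim that for some $\theta>0$
\begin{equation}\label{second}
\mathbf E\|Q_{l+1}\mu_{n,i}-Q_l\mu_{n,i}\|_2^2\leq Ck^n\tau^{-N-1}2^{-l\theta}.
\end{equation}
The squared norm equals $\iint\Theta_l(z,z')\,d\mu_{n,i}(z)\,d\mu_{n,i}(z')$, where $\Theta_l(\cdot,z')=Q_{l+1}\delta_{z'}-Q_l\delta_{z'}$. This function has mean zero, has $L^1$ norm at most $2$, and is supported in one cube of side $2^{-l}$.

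Take two realisations in $Y$, with points $z_n$ and $z_n'$, and let $j\geq n$ be the first time from $n$ on at which $i_j\neq i_j'$. Condition on all the translations except $t=t_{j,i_j}$. This fixes $z_n'$ and $z_{j+1}$, while
\[
z_n=\Psi(z_{j+1}-t),\qquad\Psi=g_{n,i_n}^{-1}\circ\dots\circ g_{j-1,i_{j-1}}^{-1}\circ\tilde f_{i_j}^{-1}.
\]
The map $\Psi$ is a diffeomorphism on $B=B_{2\tau_j}(z_{j+1})$. So $z_n$ has the conditional density
\[
\varrho(z)=\chi_{\tau_j}\big(z_{j+1}-\Psi^{-1}z\big)\,J\Psi^{-1}(z),
\]
whose support is a compact subset of $\Psi(B)$. The orbits involved stay within $L\tau_l$ of $x_l$, the sum of the $\tau_l^\alpha$ is bounded, and all Jacobians exceed $1$. So \eqref{smb} gives $\varrho\leq C\tau_j^{-N}e^{j(\lambda+a)}$. By the chain rule, applied along segments inside $\Psi(B)$, the function $\varrho$ is $\alpha$-H\"older on $\R^N$ with constant at most $C^{j+1}\tau^{-N-1}$. Therefore
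\[
|\mathbf E\,\Theta_l(z_n,z_n')|\leq\tau^{-N-1}\min\big\{Ce^{j(\lambda+(N+1)a)},\,C^{j+1}2^{-l\alpha}\big\}\leq C\tau^{-N-1}e^{j(\lambda+(N+2)a)}2^{-l\theta}.
\]
In the last step we bounded the minimum by a geometric mean with a small weight on the second term.

By \eqref{smb}, two independent realisations with law $\mathbb P_Y$ have the same indices at the times $n,\dots,j-1$ with probability at most $Ck^ne^{-j(h-a)}$. In particular $j$ is almost surely finite. Since $h-\lambda=(N+4)a$, summing over $j$ proves \eqref{second}.

The differences in \eqref{second} are orthogonal in $L^2$. Hence $\mu_{n,i}$ almost surely has a density $u_{n,i}$, and
\[
\mathbf E\|u_{n,i}-Q_lu_{n,i}\|_1\leq C\big(k^n\tau^{-N-1}2^{-l\theta}\big)^{1/2}.
\]
Choose $b\geq1$ with $b\theta\geq N+3+(\log k)/a$, and let $l_n$ be the least integer with $2^{-l_n}\leq\tau_n^b$. For $l=l_n$ the last bound is at most $C\tau_n$. We can therefore fix the translations so that all the densities exist and
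\begin{equation}\label{approx}
\sum_{n,i}\|u_{n,i}-Q_{l_n}u_{n,i}\|_1\leq C\tau .
\end{equation}
Put $u_n=\sum_iu_{n,i}$, the density of $z_n$. Since $|z_n-x_n|\to0$, the ergodic theorem gives
\begin{equation}\label{mean}
\frac1n\sum_{j<n}\int\psi u_j\,dm\to\mathbb E\psi(x_0).
\end{equation}

\paragraph{Step 3: the domains} Consider the dyadic cubes of side $2^{-l_n}$ on which $Q_{l_n}u_n>0$. By stationarity they lie within $C(\eta+\tau)$ of $\Omega_1$, and hence in $\Omega$. Assign each of them to the domain $E_{n,i}$ with probability $p_{n,i}=Q_{l_n}u_{n,i}/Q_{l_n}u_n$, independently for different cubes and times. Outside these cubes keep the partition $(E_i^0)$. A cube assigned to $i$ lies within $\eta+C\tau_n$ of $K_i$. So $G_n=(g_{n,i},E_{n,i})$ is a $\delta$-perturbation if $\tau$ is small.

The operator $\mc P_n=\mathbf E\mc L_{G_n}$ sends $u_n$ to the density of $\sum_i(g_{n,i})_*(p_{n,i}u_nm)$. By \eqref{push},
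\[
\|\mc P_nu_n-u_{n+1}\|_1\leq\sum_i\|p_{n,i}u_n-u_{n,i}\|_1\leq2\sum_i\|u_{n,i}-Q_{l_n}u_{n,i}\|_1 .
\]
By independence, $\mathbf E\mc L^n_\bG u_0=\mc P_{n-1}\cdots\mc P_0u_0$. By \eqref{approx}, this is within $C\tau$ of $u_n$ in $L^1$, for every $n$. Fatou's lemma for bounded sequences and \eqref{mean} now give
\[
\mathbf E\limsup_{n\to\infty}\frac1n\int S_n\psi\cdot u_0\,dm\geq\mathbb E\psi(x_0)-C\tau\sup_\Omega|\psi|>\kappa
\]
for small $\tau$. Fix a choice of domains for which the upper limit exceeds $\kappa$, and replace $u_0$ by a smooth density $\phi$ close to it in $L^1$. The statement about a set of positive measure follows from Fatou's lemma again.

\paragraph{Step 4: regularity} Let $\eta=0$. Then $Jg_{n,i}=Jf_i$. A cube assigned to $i$ either lies in $U_i$, in which case nothing has changed, or lies in $B_{C\tau_n}(\Sigma)$. Let $\Sigma_n$ be the union of the faces of the cubes of the second kind, so that $\partial E_{n,i}\subset\Sigma\cup\Sigma_n$. These cubes have total volume at most $C\tau_n^\alpha$ and side comparable to $\tau_n^b$. Hence $m(B_r(\Sigma_n))\leq Cr^\alpha$ for $r\geq\tau_n$, while for $r\leq\tau_n$
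\[
m(B_r(\Sigma_n))\leq C\tau_n^\alpha\min\{1,r\tau_n^{-b}\}\leq Cr^{\alpha/b}.
\]
So (D3) holds with $\beta=\alpha/b$.
\end{proof}

\begin{proof}[Proof of Parts (1) and (2) of Theorem~\ref{thmC}]
By Proposition~\ref{prop:equiv} there is an ergodic $\nu$ with $\bar\nu(\Sigma)>0$ and $P(\nu)\geq0$, and we can take $P(\nu)>0$ if $\rho(F)>1$. Put $\kappa=\bar\nu(\Sigma)/2$, and take a continuous $\psi$ with $1_{B_{\delta/2}(\Sigma)}\leq\psi\leq1_{B_\delta(\Sigma)}$. If $P(\nu)>0$, then by (E2) Proposition~\ref{prop:real} applies to the process $\nu$ with $\eta=0$. This proves Part (2), and Part (1) in this case.

Suppose $P(\nu)=0$. We lower the Jacobian along $\nu$ by a perturbation that is much smaller in $C^0$ than in $C^1$. Put $d_l=\chi_{2^{-l-1}}-\chi_{2^{-l}}$ and $c_l=\|d_l*\bar\nu\|_1$. As $\bar\nu$ is not absolutely continuous, $\sum c_l=\infty$. So $c_l\geq l^{-2}$ for infinitely many $l$; take a large such $l$. Since $d_0$ has mean zero, it is the divergence of a smooth compactly supported vector field $W$. Then $d_l=\dv W_l$, with $W_l(x)=2^{l(N-1)}W(2^lx)$. The field $v=-W_l*\operatorname{sign}(d_l*\bar\nu)$ satisfies
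\[
\|D^jv\|_\infty\leq C2^{l(j-1)}\quad(j=0,1,2),\qquad\int\dv v\,d\bar\nu=-c_l .
\]
Put $t=l^{-3}$ and $\tilde f_i=(\mathrm{id}+tv)\circ f_i$. These branches are $Ct$-close to the $f_i$ in $C^1$, and $Ct2^{-l}$-close in $C^0$. Lemma~\ref{lem:shadow} turns the process $\nu$ into a stationary ergodic process $(\tilde x_n,i_n)$ for the $\tilde f_i$, with the same indices and with $|\tilde x_n-x_n|\leq Ct2^{-l}$. We have $\log J(\mathrm{id}+tv)=t\dv v+O(t^2)$ and $|\dv v(f_{i_0}\tilde x_0)-\dv v(x_1)|\leq Ct$. Hence
\[
\mathbb E\log J\tilde f_{i_0}(\tilde x_0)-\mathbb E\log Jf_{i_0}(x_0)\leq-tc_l+Ct^2+C2^{-l\alpha}\leq-l^{-5}+Cl^{-6}+C2^{-l\alpha}<0 .
\]
So Proposition~\ref{prop:real} applies with $\eta=Ct<\delta$. For large $l$ we have $\mathbb E\psi(\tilde x_0)\geq\bar\nu(\Sigma)>\kappa$, and Part (1) follows.
\end{proof}

\begin{proof}[Proof of Part (3) of Theorem~\ref{thmC}]
Take $\nu$ as above. Since $\bar\nu(\Omega_1)=1$, Lemma~\ref{lem:lower} shows that $Z_n(x_0\in\Sigma\cap\Omega_1)$ does not decay exponentially. Fix $n$ and $y$, and consider the paths of length $n$ from $\Sigma\cap\Omega_1$ to $y$. Let $\tau$ be small, depending on $n$ and $y$.

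For $j=n-1,\dots,0$ in turn, choose translations $|t_{j,i}|\leq\tau$, and pull $y$ back by the branches $f_i+t_{j,i}$ along the words of these paths. For a generic choice, distinct final subwords $(i_j,\dots,i_{n-1})$ give distinct points at time $j$. Indeed, for equal $i_j$ this follows from the previous step by injectivity, and for different $i_j$ a coincidence occurs only for a null set of translations. By Lemma~\ref{lem:shadow} the new points are within $L\tau$ of the old ones, so they lie in $\inter\Omega$. At each time $j$, surround them by disjoint balls of radius at most $\tau$, and move each ball into the domain with the corresponding index $i_j$.

For small $\tau$ this changes the partition only where the old point lies on $\Sigma$. The $r$-neighbourhood of the spheres concerned has measure at most $Cr^\alpha$ if $r\geq\tau$, and at most $Ck^nr\leq r^\beta$ if $r\leq\tau$. So the perturbations are $(\beta,A)$-regular, with $A$ independent of $n$, $y$ and $\tau$. For the same reason, the indicator $\phi$ of the balls at time $0$ has $\|\phi\|_\beta\leq C$. On a neighbourhood of $y$ we have $\mc L^n_\bG\phi\geq\frac12\sum_\pi w(\pi)$, while $\|\phi\|_1\to0$ as $\tau\to0$. If \eqref{LY} held in $V_\beta$, then \eqref{basic} would give $Z_n(x_0\in\Sigma\cap\Omega_1)\leq Cq^n$, a contradiction.
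\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first equivalence follows from Theorem~\ref{thmA} and Part (3) of Theorem~\ref{thmC}. If $\rho(F)<1$ and $\mc D$ is a single point, then $F$ is robust by Theorem~\ref{thmB}.

Conversely, let $F$ be robust, with measure $\mu$. Since $\mu(\Sigma)=0$, there are Lipschitz functions $\psi\geq0$, equal to $1$ near $\Sigma$, with $\int\psi\,d\mu$ arbitrarily small. So Part (1) of Theorem~\ref{thmC} excludes $\rho(F)\geq1$, and in particular $\mc D\neq\emptyset$. For the constant sequence $F$, robustness says that $e_n(x)\to\mu$ almost everywhere. Hence $u\,m=\mu$ for every $u\in\mc D$.
\end{proof}

\appendix
\section{Saussol's Condition}

In this appendix $s<1$ is any bound for the $\|(Df_i)^{-1}\|$ on the $V_i$. Let $H_r$ be the sum of the indicators of the sets $f_i^{-1}B_r(\partial f_iU_i)$. The complexity condition of \cite{Saus}, which is (ME5) in \cite{TPS}, provides a number $\Gamma$ with $s^\alpha+2\Gamma<1$ such that, for all small $r'$ and all $r\leq r'$,
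\begin{equation}\label{saus}
\text{the mean of $H_r$ over any ball of radius $(1-s)r'$ is at most $\Gamma(r/r')^\alpha$.}
\end{equation}
Since $H_r\geq1$ on $B_{r/C}(\Sigma)$, this implies the bound on $m(B_r(\Sigma))$ in (H3). The following argument is Saussol's oscillation estimate, applied with true suprema to functions that vanish almost everywhere.

\begin{lemma}\label{lem:saus}
Let $F$ satisfy (H1)--(H3). If \eqref{saus} holds, then $\rho(F)\leq s^\alpha+\Gamma$. If no point lies in more than $k_0$ of the sets $K_i$, then $\rho(F)\leq k_0s^\alpha$.
\end{lemma}

\begin{proof}
Fix a small $r'$, and for $\phi\geq0$ put $\mc N(\phi)=\sup_{r\leq r'}r^{-\alpha}\int\phi^{[r]}dm$. By \eqref{inv}, (H3) and a change of variables,
\[
\int(\Lc\phi)^{[r]}dm\leq(1+Cr^\alpha)\int\phi^{[sr]}\sum_i1_{f_i^{-1}B_r(f_iK_i)}\,dm .
\]
The sum is at most $1+H_r$. By compactness it is also at most $k_0$ when $r'$ is small. We have $\phi^{[sr]}(x)\leq\phi^{[r']}(z)$ whenever $|z-x|<(1-s)r'$. Averaging over $z$, and using Fubini's theorem and \eqref{saus}, we get
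\[
\int H_r\,\phi^{[sr]}dm\leq\Gamma(r/r')^\alpha\int\phi^{[r']}dm\leq\Gamma r^\alpha\mc N(\phi).
\]
So $\mc N(\Lc\phi)\leq(1+C{r'}^\alpha)\,\theta\,\mc N(\phi)$, with $\theta=s^\alpha+\Gamma$ in the first case and $\theta=k_0s^\alpha$ in the second. Now $\mc N(1_\Sigma)<\infty$ by (H3), and $Z_n(x_0\in\Sigma)=\|\Lc^n1_\Sigma\|_\infty\leq C{r'}^{-N}\mc N(\Lc^n1_\Sigma)$. Take $n$-th roots, let $n\to\infty$, and then let $r'\to0$.
\end{proof}

\end{document}
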